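\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\title{Derandomizing the line--point test over prime fields of linear size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This note does two things. It shows that the line--point low-degree test can be derandomized, in the regime of low agreement, over prime fields whose size is only linear in the degree. It also relates the failure of this statement over other fields to the degenerate tangency that Ellenberg and Hablicsek \cite{EH} isolated in incidence geometry.

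The test is given a function $f:\F_p^m\to\F_p$ and, for each line $\ell$, a polynomial $g_\ell$ on $\ell$ of degree at most $d$. It picks a point $y$ and a line $\ell$ through $y$, and accepts if $g_\ell(y)=f(y)$. One wants to conclude, even from a small probability of acceptance, that $f$ is correlated with a polynomial of low degree. In the classical test $\ell$ is uniform among about $p^{2m-2}$ lines, and to \emph{derandomize} the test is to make do with far fewer. We fix an integer $h<p$, take $y$ uniform in $\F_p^m$, and take $\ell=y+\F_pv$ with $v$ uniform in the grid
\[
S=\{1,\dots,h\}^m .
\]

\begin{thm}\label{th:main}
There is an absolute constant $C$ with the following property. Let $m\ge2$, $d\ge1$ and $0<\eta<1$, let $p$ be prime, and suppose that
\[
p\ge d\,(2m/\eta)^C,\qquad m\,(2/\eta)^C\le h<p .
\]
Then, for any $f$ and $(g_\ell)$,
\begin{itemize}
\item there is a list of at most $(2/\eta)^C$ polynomials of total degree at most $(1+\eta)d$ such that, with probability at least $1-\eta$, either the test rejects or $g_\ell$ is the restriction of a member of the list;
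\item if the test accepts with probability $\eps$, then some polynomial of total degree at most $(1+\eta)d$ agrees with $f$ on at least $(\eps-\eta)p^m$ points.
\end{itemize}
\end{thm}

For fixed $m$ and $\eta$, then, a bounded number of directions suffices over a field of size $O(d)$. The field size and the number of lines are both optimal up to a constant factor. More generally, the test uses $m\log p+O(m\log(2m/\eta))$ random bits.

\begin{rem}
Some slack in the degree is unavoidable. The ratio $v_1/v_2$ takes at most $h^2$ values on $S$, so for $d\ge h^2$ there is a nonzero form of degree $d+1$ vanishing on $S$. This form has degree at most $d$ on every line that the test can choose.
\end{rem}

The line--point test goes back to Rubinfeld and Sudan \cite{RS}. Arora and Sudan \cite{AS} analysed it at low agreement over fields of size polynomial in $d$. Harsha, Kumar, Saptharishi and Sudan \cite{HKSS} reached fields of linear size, and Dao, Kominers, Thaler and Zheng \cite{DKTZ} found the optimal soundness exponent for general finite fields. These results use all lines. Derandomized tests were obtained by Ben-Sasson, Sudan, Vadhan and Wigderson \cite{BSVW} at high agreement, and by Moshkovitz and Raz \cite{MR} at low agreement, using planes with directions in a subfield.

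The closest earlier work is that of Harsha, Kopparty, Kumar, Saptharishi and Sudan \cite{HKKSS}, who ask whether the linear-size analysis of \cite{HKSS} extends to a derandomized test. They analyse a derandomized line--point test over fields of size at least \emph{quadratic} in $d$, and they discover a limitation on derandomization at quadratic size. Theorem~\ref{th:main} shows that over prime fields the answer is yes.

The heart of the matter is a statement about just two directions.

\begin{thm}\label{th:grid}
Let $k$ be a field, let $d\ge1$, and let $A,B\subset k$ have size $n$. Let $r_b\in k[x]$ $(b\in B)$ and $c_a\in k[y]$ $(a\in A)$ have degree at most $d$, and suppose that $r_b(a)=c_a(b)$ for at least $\eps n^2$ pairs $(a,b)$. Suppose also that $n\ge Cd/\eps^5$ and that the characteristic of $k$ is zero or at least $Cd/\eps^5$, where $C$ is a suitable absolute constant. Then there is $G\in k[x,y]$, of degree at most $d$ in each variable, such that $G(x,b)=r_b$ for at least $\eps n/16$ values of $b$ and $G(a,y)=c_a$ for at least $\eps n/16$ values of $a$.
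\end{thm}

For $\eps$ close to $1$ this is essentially the theorem of Polishchuk and Spielman \cite{PS}, which holds in every characteristic. Chiesa, Manohar and Shinkar \cite{CMS} proved a version for small $\eps$ with $n$ exponential in $d$.

Neither theorem survives without its hypothesis on the field. We include two examples to explain why; the quadratic barrier they illustrate is due to \cite{HKKSS}, and we claim no priority for them. Following \cite{EH}, call a hypersurface \emph{flexy} if its tangent hyperplane meets it to order greater than two at every smooth point. For odd $p$, the curve $x^p=y$ is flexy: all its tangents are horizontal, with contact of order $p$. Take $A=B=k=\F_{p^2}$ and $d=(p+1)/2$, and put
\[
r_b(x)=(x-b^p)^d,\qquad c_a(y)=(a^p-y)^d .
\]
Then $r_b(a)=c_a(b)$ whenever $a-b^p$ is a square, which happens for at least half of all pairs. But $r_b^2$ is the restriction to $y=b$ of $(x-y^p)(x^p-y)$, which is not a square. So a polynomial $G$ of degree at most $d$ in each variable can match at most $p+1$ of the $p^2$ polynomials $r_b$. Thus Theorem~\ref{th:grid} fails in characteristic $2d-1$, even with $n$ quadratic in $d$.

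For an example with many directions, let $s=2^e$ and $q=s^2$. The polynomial $F=x^sy+xy^s$ maps $\F_q^2$ to $\F_s$, so we can choose $f:\F_q^2\to\F_q$ with $f^2+f=F$ at every point. On a line $(x_0+tu,y_0+tv)$ with $u,v\in\F_s$ we have
\[
F=F(x_0,y_0)+(ct)^s+ct,\qquad c=vx_0^s+uy_0^s .
\]
Hence on this line $z^2+z=F$ has two polynomial solutions of degree at most $s/2$, and $f$ agrees with one of them on at least half the points. Yet $G^2+G-F$ is never the zero polynomial, since $F$ has odd degree. So $f$ has agreement $o(1)$ with every $G$ of degree $o(q)$. The surface $z^2+z=F$ is a quotient of $w^s+w=x^sy+xy^s$, a form of the Heisenberg surface of \cite{MT,EH}.

Our proof follows the plan of \cite{EH}. One interpolates a surface through the configuration, shows that it is either of the expected kind or degenerate in the manner of these examples, and excludes degeneracy because it requires degree at least $p$. Here the degeneracy lives on the branch curve of the surface. Lewko \cite{Le} has recently used degrees below $p$ in a related way, to count tangencies with parallel lines. Interpolation followed by factorization is the approach to low-degree testing of \cite{AS,HKSS}, and the degree reduction by sampling is in the style of Guth and Katz \cite{GK}. The main new step is Lemma~\ref{le:surface}. Its auxiliary differential operator is in the spirit of Stepanov's method and of the decoder of Guruswami and Wang \cite{GW}.

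\begin{question}
Does Theorem~\ref{th:main} hold, with degree $md$ in the conclusion, for some set of directions of size polynomial in $m/\eta$? We have also made no attempt to find the best exponents in either theorem.
\end{question}

\bigskip

We begin with the proof of Theorem~\ref{th:grid}. A \emph{row with index $b$} is a curve $\{y=b,\ z=r(x)\}$ with $r$ a polynomial of degree at most $d$. A \emph{column with index $a$} is a curve $\{x=a,\ z=c(y)\}$ with $c$ a polynomial of degree at most $d$. In the next two lemmas $p$ denotes the characteristic of $k$, with $p=\infty$ in characteristic zero.

\begin{lem}\label{le:surface}
Let $k$ be algebraically closed. Let $Q\in k[x,y,z]$ be irreducible, of degree $K\ge1$ in $z$ and of degree at most $D$ in each of $x$ and $y$, where $D\ge d$. Put $N=30K^3D$ and assume $p>N$. Suppose the surface $Q=0$ contains rows with at least $N$ distinct indices and columns with at least $N$ distinct indices. Then $Q$ is a scalar multiple of $z-G(x,y)$, where $G$ has degree at most $d$ in each variable.
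\end{lem}

\begin{proof}
Let $\LL$ be the function field of the surface and $\varphi\in\LL$ the image of $z$. Since $[\LL:k(x,y)]=K<p$, this extension is separable and all its ramification is tame, with separable residue extensions. In particular $\partial=\partial/\partial x$ extends uniquely to $\LL$.

We need a standard fact. Take a discrete valuation of $k(x,y)$ with uniformizer $\pi$, an extension $v$ of it to $\LL$, and a derivation $\theta$ of $k(x,y)$ that preserves the valuation ring. Then
\begin{itemize}
\item[(a)] if $v$ is unramified, $\theta$ preserves the valuation ring of $v$;
\item[(b)] if $\pi$ divides $\theta\pi$, then $v(\theta g)\ge v(g)$ for all $g\in\LL$.
\end{itemize}
Indeed, after completion, the valuation ring of $v$ is obtained by making an \'etale extension, to which $\theta$ extends, and then adjoining $\tau=(c\pi)^{1/e}$ with $c$ a unit and $e<p$. In case (b), $\theta\tau/\tau=\theta(c\pi)/(ec\pi)$ is integral.

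Let $q_0$ be the leading coefficient of $Q$ in $z$, and let $R$ be the resultant of $Q$ and $\partial Q/\partial z$ with respect to $z$. Then $R$ is nonzero, is divisible by $q_0$, and has degree at most $2KD$ in each variable. Call a prime $\pi\in k[x,y]$ \emph{singular} if some valuation of $\LL$ above $\pi$ is ramified or is a pole of $\varphi$. Every singular prime divides $R$. Let $P$ be the product of the singular primes.

Put $\Omega=\overline{k(y)}$, and let $\pi$ be a prime factor of $R$ that involves $x$. Its degree in $x$ is less than $p$, so its roots $\xi\in\Omega$ are simple. (This is where curves like $x^p=y$ are excluded.) Thus $\pi$ is a unit times $t=x-\xi$ in $\Omega[[t]]$. The roots of $Q$ are Puiseux series in $t$, each with exponents in $\frac1e\Z$ for some $e\le K$, and $\pi$ is singular exactly when one of them lies outside $\Omega[[t]]$.

\smallskip
\emph{We claim that $P$ is constant.} Suppose not. Exchanging rows and columns if necessary, we may assume that $\beta=\deg_xP\ge\deg_yP$, so that $1\le\beta\le2KD$. Set
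\[
s=\lceil 4K(\beta+d)/\beta\rceil,\qquad E=6K^2D,
\]
and note that $s\beta\le15K^2D$. Choose $4KE=24K^3D$ rows $z=r_b(x)$ on the surface, with distinct indices $b$ satisfying $R(x,b)\ne0$. We look for a nonzero operator
\[
\Lambda=\sum_{j=0}^s\lambda_j(x,y)\,\partial^j,\qquad \deg_x\lambda_j<\beta,\quad \deg_y\lambda_j\le E,
\]
such that $\sum_j\lambda_j(x,b)\,\partial^jr_b=0$ for each chosen row. Each row imposes at most $\beta+d$ linear conditions, and there are $(s+1)\beta(E+1)>4KE(\beta+d)$ unknowns. So $\Lambda$ exists.

We show that $\Lambda\varphi=0$ by counting zeros and poles in $\LL$, regarded as a function field of one variable over $k(x)$. Each chosen $r_b$ is a simple root of $Q(x,b,z)$. Hensel's lemma therefore gives an embedding $\LL\to k(x)((y-b))$ with $\varphi\mapsto r_b+O(y-b)$, and this embedding commutes with $\partial$. So $\Lambda\varphi$ vanishes at $4KE$ distinct places.

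As for poles, $\partial^j\varphi$ is regular above nonsingular primes, by (a). Above a singular prime $\pi$, (b) applied to $\pi\partial$ gives $v(\partial^j\varphi)\ge v(\varphi)-jv(\pi)$. Above $y=\infty$, (b) applied to $\partial$ and the uniformizer $1/y$ gives $v(\partial^j\varphi)\ge v(\varphi)$. Hence the polar divisor of $\Lambda\varphi$ is at most
\[
(\varphi)_\infty+s\,(P)_0+E\,(y)_\infty .
\]
Since $\deg(\varphi)_\infty\le\deg_yQ$, this divisor has degree at most
\[
D+sK\beta+KE\le16K^3D+KE<4KE .
\]
It follows that $\Lambda\varphi=0$.

Let $\lambda_j$ be the last nonzero coefficient of $\Lambda$. As $\deg_x\lambda_j<\beta$, some singular prime $\pi$ involving $x$ does not divide $\lambda_j$. With $\xi$ and $t$ as above, we have $\lambda_j(\xi,y)\neq0$, and $Q$ has a root $\psi\in\Omega((t^{1/e}))$ outside $\Omega[[t]]$. Let $ct^\nu$ be the first nonzero term of $\psi$ whose exponent is not a nonnegative integer.

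We have $|\nu|\le K^2D$. Indeed, $q_0\psi$ is integral, so $\nu\ge-D$. If $\nu>0$, then multiplying $t^{1/e}$ by a primitive $e$-th root of unity gives another root $\psi'$, with $\psi-\psi'$ of order $\nu$. The product of $q_0\psi_1-q_0\psi_2$ over all ordered pairs of distinct roots is a nonzero element of $k[x,y]$ of degree at most $K(K-1)D$ in $x$, and all the factors are integral. So $\nu\le K^2D$.

The terms of $\psi$ with nonnegative integer exponent contribute to $\Lambda\psi$ only terms of the same kind. Hence the coefficient of $t^{\nu-j}$ in $\Lambda\psi$ is
\[
\lambda_j(\xi,y)\,c\,\nu(\nu-1)\cdots(\nu-j+1).
\]
Each $e(\nu-i)$ here is a nonzero integer of absolute value at most $K(K^2D+s)<p$. So the coefficient is nonzero. This contradicts $\Lambda\varphi=0$ and proves the claim.

\smallskip
Now the extension $\Omega(x,\varphi)$ of $\Omega(x)$ is tame and is unramified away from $x=\infty$. By the Riemann--Hurwitz formula it is trivial. Thus $\varphi\in\overline{k(y)}(x)$, and likewise $\varphi\in\overline{k(x)}(y)$. These two fields are linearly disjoint over $k(x,y)$, so $\varphi\in k(x,y)$. Having no poles along any prime, $\varphi$ is a polynomial $G$, and $Q$ is a scalar multiple of $z-G$. For $i>d$, the coefficient of $x^i$ in $G$ vanishes at more than $D$ values of $y$, so it is zero. The same holds with $x$ and $y$ exchanged.
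\end{proof}

\begin{lem}\label{le:plane}
Let $A,B\subset k$ have size $n$, and let $L\ge1$ and $0<\delta\le1$. Let $Z\subset A\times B\times k$. Assign to each point of $Z$ a row and a column through it, using at most $L$ rows and at most $L$ columns with any given index. Suppose $n,p\ge C_1dL^9/\delta^5$, where $C_1$ is a suitable absolute constant. Then there are at most $33L^2/\delta$ polynomials $G\in\bar k[x,y]$, of degree at most $d$ in each variable, such that for all but $\delta n^2$ points of $Z$ the assigned row and column both lie on one of the graphs $z=G(x,y)$.
\end{lem}

\begin{proof}
Put $K=\lceil32L^2/\delta\rceil$, $D=Kd$ and $n_0=\lfloor DK/2L\rfloor$, so that $DK/4L\le n_0\le n$. Choose a random subset $B_0\subset B$ of size $n_0$. A polynomial of degree at most $D,D,K$ in $x,y,z$ restricts to a polynomial of degree at most $2D$ on any row or column. Since $Ln_0(2D+1)<(D+1)^2(K+1)$, there is a nonzero $Q$ with these degree bounds that vanishes on all the assigned rows with index in $B_0$.

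Consider a column that is assigned to $s$ points. The number $X$ of these points whose second coordinate lies in $B_0$ has mean $\mu=sn_0/n$ and variance at most $\mu$. If $X>2D$, the column lies on $Q=0$; otherwise we discard its $s$ points. If $\mu\le4D$, then $s\le4Dn/n_0$. If $\mu>4D$, Chebyshev's inequality bounds the expected loss by $4s/\mu=4n/n_0$. So for some $B_0$ we discard in all at most $Ln\cdot4Dn/n_0\le\delta n^2/2$ points.

The column of each remaining point lies on an irreducible factor of $Q$ over $\bar k$. A row has at most $2D$ points, in total, on the factors that do not contain it. So after discarding $2DLn$ more points, the row and column of each point lie on a common factor $Q_i$. This factor has degree $K_i\ge1$ in $z$, since otherwise it would be divisible both by some $y-b$ and by some $x-a$.

If $Q_i$ does not define a graph of the required kind, then by Lemma~\ref{le:surface} either its rows or its columns have fewer than $30K_i^3D$ indices. It then accounts for at most $30K_i^3DLn$ points. As $\sum K_i\le K$, the losses in this paragraph and the last are at most $32K^3DLn\le\delta n^2/2$, and at most $K$ graphs remain.
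\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:grid}]
Apply Lemma~\ref{le:plane} with $L=1$ and $\delta=\eps/2$ to the points $(a,b,r_b(a))$ for which $r_b(a)=c_a(b)$. Suppose the $i$-th graph contains $\rho_i$ of the given rows and $\kappa_i$ of the given columns. Then $\sum\rho_i\kappa_i\ge\eps n^2/2$. There are $O(1/\eps)$ graphs, and two of them share at most $d$ rows and at most $d$ columns, so $\sum\rho_i\le2n$ and $\sum\kappa_i\le2n$. The terms with $\min(\rho_i,\kappa_i)<\eps n/16$ therefore contribute at most $\eps n^2/4$, and some other term must be present. Its polynomial has coefficients in $k$, by interpolation from $d+1$ rows.
\end{proof}

\bigskip

We turn to Theorem~\ref{th:main}. From now on $\F=\F_p$, the density of a subset of $\F^m$ is denoted by $\mu$, and exponents $O(1)$ stand for sufficiently large absolute constants. With $A=B=\F$, Lemma~\ref{le:plane} also applies to polynomials with values in a finite-dimensional $\F$-vector space $W$: embed $W$ linearly in $\overline{\F}$, and project the resulting $G$ back to $W$. This lets us build polynomials on $\F^m$ one variable at a time.

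Let $e_1,\dots,e_m$ be the standard basis, and let $V_j$ be the span of $e_1,\dots,e_j$. A \emph{direction} is a nonzero vector up to scalars. A set of directions is \emph{closed} if it contains every $e_j$ and, along with $v$, every nonzero truncation $(v_1,\dots,v_j,0,\dots,0)$.

\begin{lem}\label{le:glue}
Let $\DD$ be a closed set of directions, let $U\subset\F^m$, and let $f:U\to\F$. Suppose that for each $v\in\DD$ the set $U$ is partitioned into \emph{$v$-segments}, each contained in a line of direction $v$, with at most $L$ in any line. Suppose that on each segment $f$ agrees with a polynomial of degree at most $D$, and that $p\ge D(2mL|\DD|/\delta)^{O(1)}$. Then there are a set $U'\subset U$ with $\mu(U\setminus U')\le\delta$, and polynomials $G_y$ $(y\in U')$ of degree at most $D$ in each variable, such that
\begin{itemize}
\item $G_y(y)=f(y)$;
\item $G_y=G_{y'}$ whenever $y,y'\in U'$ lie in a common segment.
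\end{itemize}
\end{lem}

\begin{proof}
Let $W_j$ be the space of polynomial functions on $V_j$ of degree at most $D$ in each variable. We construct sets $U=U_0\supset\dots\supset U_m$ and maps $\Phi_j:U_j\to W_j$ with $\Phi_j(y)(0)=f(y)$. At stage $j$, every segment $\sigma$ that meets $U_j$ will carry a $W_j$-valued polynomial $\Psi_\sigma$ of degree at most $D$, defined on the line of $\sigma$, such that
\begin{itemize}
\item[(i)] $\Phi_j=\Psi_\sigma$ on $\sigma\cap U_j$;
\item[(ii)] if $\sigma$ is a $v$-segment and $v\in V_j$, then $\Psi_\sigma(y+tv)(X)=\Psi_\sigma(y)(X+tv)$ for all $y$ on the line, $t\in\F$ and $X\in V_j$.
\end{itemize}
Stage $0$ is the hypothesis. At stage $m$ we take $U'=U_m$ and $G_y(Y)=\Phi_m(y)(Y-y)$, and the conclusion follows from (i) and (ii).

Given stage $j$, write $e=e_{j+1}$. For an $e$-segment $\sigma$ put
\[
\Psi'_\sigma(y)(X+Te)=\Psi_\sigma(y+Te)(X)\qquad(X\in V_j,\ T\in\F),
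\]
and let $\Phi_{j+1}=\Psi'_\sigma$ on $\sigma\cap U_j$. Then (i) and (ii) hold at stage $j+1$ for the $e$-segments.

Next let $v\in\DD$ be different from $e$, and let $\Pi$ be a plane parallel to $v$ and $e$. Apply Lemma~\ref{le:plane} to the graph of $\Phi_j$ over $\Pi$, with error $\delta_1=\delta/(2m|\DD|)$. We obtain at most $K=33L^2/\delta_1$ polynomial maps $G:\Pi\to W_j$, of degree at most $D$ along $v$ and along $e$. Discard $y\in\Pi\cap U_j$ in each of the following cases.
\begin{enumerate}
\item No $G$ takes the value $\Phi_j(y)$ at $y$. There are at most $\delta_1p^2$ such points.
\item Two different maps $G$ agree at $y$. There are at most $2DK^2p$ such points.
\item For some $G$ and some segment $\sigma\ni y$ whose line lies in $\Pi$, the map $G$ agrees with $\Psi_\sigma$ at $y$ but not on the whole line. There are at most $2DKL|\DD|p$ such points.
\end{enumerate}
If $v\in V_{j+1}$ we discard a little more. Write $v=u+ce$ with $u\in V_j$, so that $u\in\DD$, and consider the identity
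\begin{equation}\label{eq:transport}
G(y+tu)(X)=G(y)(X+tu)\qquad(t\in\F,\ X\in V_j).
\end{equation}
Both sides have degree at most $D$ as $y$ moves along $e$. So if \eqref{eq:transport} fails for some $y\in\Pi$, it can hold throughout at most $D$ of the lines of direction $u$ in $\Pi$. For each such $G$ we discard these lines, which costs at most $DKp$ points in all.

Let $U_{j+1}$ consist of the points that survive for every $v$. The hypothesis on $p$ gives $\mu(U_j\setminus U_{j+1})\le\delta/m$.

Let $\sigma\subset\Pi$ be a $v$-segment and let $y\in\sigma\cap U_{j+1}$. Exactly one $G$ has $G(y)=\Phi_j(y)$, and by case 3 it restricts to $\Psi_\sigma$ on the line of $\sigma$. The map belonging to any other point of $\sigma\cap U_{j+1}$ has the same restriction, so it agrees with $G$ at $y$ and is therefore $G$. We may thus define
\[
\Psi'_\sigma(y)(X+Te)=G(y+Te)(X)
\]
for all $y$ on the line of $\sigma$. This has degree at most $D$ along $v$. Case 3, applied to the $e$-segment of a surviving point, gives (i).

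Finally, suppose $v\in V_{j+1}$. Case 3 and (ii) at stage $j$ show that \eqref{eq:transport} holds throughout the line of direction $u$ through a surviving point of $\sigma$. That line was not discarded, so \eqref{eq:transport} holds on all of $\Pi$. Hence
\[
\Psi'_\sigma(y+tv)(X+Te)=G\big(y+(tc+T)e\big)(X+tu)=\Psi'_\sigma(y)(X+Te+tv),
\]
which is (ii).
\end{proof}

To use this lemma we need one set of points that is good for many prescribed directions at once. The additive structure of the grid provides it. Fix $f$ and $(g_\ell)$, and let $S_y$ be the set of $v\in S$ for which the test accepts at $y$.

\begin{lem}\label{le:short}
Let $0<\eps,\delta\le1$, and let $U$ be a set of points $y$ with $|S_y|\ge\eps|S|/2$. Let $w\in\{0,\dots,h_0\}^m$ be nonzero. Suppose that $264mh_0/\eps^3\le h<p$ and $p\ge d(2/\eps\delta)^{O(1)}$. Then on each line of direction $w$ one can list at most $(2/\eps\delta)^{O(1)}$ polynomials of degree at most $2d$, in such a way that $f$ agrees with a listed polynomial at every point of $U$ outside a set of density $\delta$.
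\end{lem}

\begin{proof}
Let $T=\lceil32/\eps^2\rceil$. Choose $v\in S$ and $t_1,t_2\in\{1,\dots,T\}$ uniformly and independently. Say that this choice \emph{catches} $y$ if the integer vectors $v+t_1w$ and $v+t_2w$ lie in $S_y$ and are linearly independent over $\F$.

For $y\in U$ and any $t\le T$, we have $v+tw\in S_y$ with probability at least $\eps/2-mTh_0/h\ge3\eps/8$. By Cauchy--Schwarz, both vectors lie in $S_y$ with probability at least $9\eps^2/64$. They are dependent only if $t_1=t_2$ or $v$ is parallel to $w$, which has probability at most $1/T+1/h\le3\eps^2/64$. So $y$ is caught with probability at least $\eps^2/16$. Consequently there are $N=\lceil16\eps^{-2}\log(2/\delta)\rceil$ choices which together catch all of $U$ except a set of density $\delta/2$.

For each of these choices that catches some point, apply Lemma~\ref{le:plane}, with $L=1$ and error $\delta/2N$, in every plane parallel to the two vectors. The rows and columns are the graphs of the $g_\ell$, and $Z$ is the graph of $f$ over the caught points. Each plane receives $O(N/\delta)$ polynomials of total degree at most $2d$. These planes are parallel to $w$, so we can restrict the polynomials to the lines of direction $w$.
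\end{proof}

We recall the usual sampling inequality. Suppose a random nonzero vector $v$ lies in any given linear hyperplane with probability at most $\lambda$. If $A\subset\F^m$ has density $\alpha$, and $y\in\F^m$ and $t\in\F$ are uniform, then
\begin{equation}\label{eq:mixing}
\Pr[\,y\in A,\ y+tv\in A\,]=\sum_\omega|\widehat{1_A}(\omega)|^2\,\Pr[\omega\cdot v=0]\le\alpha^2+\lambda\alpha .
\end{equation}
Equivalently, the density of $A$ in the line $y+\F v$ has variance at most $\lambda\alpha$. For $v$ uniform in $S$ we can take $\lambda=1/h$.

\begin{lem}\label{le:weak}
Suppose that $m(2/\eps)^{O(1)}\le h<p$ and $p\ge d(2m/\eps)^{O(1)}$. Let $Y\subset\F^m$, and suppose that with probability at least $\eps$ the test picks a point of $Y$ and accepts. Then some polynomial of total degree at most $2md$ agrees with $f$ on a subset of $Y$ of density at least $(\eps/2)^{O(1)}$.
\end{lem}

\begin{proof}
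The set $U=\{y\in Y:|S_y|\ge\eps|S|/2\}$ has density at least $\eps/2$. Let $L_0=(2/\eps)^{O(1)}$ be the bound on the length of the lists in Lemma~\ref{le:short} for $\delta=\eps/8$. Put $M=\lceil32L_0/\eps^2\rceil$ and $h_0=30M^2$.

There are vectors $w_1,\dots,w_{2mM}\in\{1,\dots,h_0\}^m$ of which every $2m$ span $\F^m$. To see this, choose them at random. A vector lies in a given proper subspace with probability at most $1/h_0$. If $2m$ given vectors fail to span, then at least $m$ of them lie in the proper subspace spanned by their predecessors, and this has probability at most $2^{2m}h_0^{-m}$. Finally,
\[
\binom{2mM}{2m}2^{2m}h_0^{-m}\le(4e^2/30)^m<1 .
\]
So \eqref{eq:mixing} holds with $\lambda=1/M$ when $v$ is a random $w_i$.

Let $\DD$ be the smallest closed set of directions containing the $w_i$. It has at most $m(2mM+1)$ members, all represented in $\{0,\dots,h_0\}^m$. For each member, apply Lemma~\ref{le:short} twice, first with $\delta=\eps/8$ and then with $\delta=\eps/(16|\DD|)$. On each line, append the second list to the first. Remove from $U$ the exceptional sets of the second applications, which have total density at most $\eps/16$.

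Divide the remaining points of each line into segments, according to the first listed polynomial that agrees with $f$. Lemma~\ref{le:glue}, with $D=2d$ and $\delta=\eps/16$, gives polynomials $G_y$ on a set $U'$ with $\mu(U')\ge3\eps/8$.

For each $i$, the segments coming from the first lists on the lines of direction $w_i$ cover a subset of $U'$ of density at least $\eps/4$. There are at most $L_0$ of them on each line. By Cauchy--Schwarz, the points $y$ and $y+tw_i$ lie in $U'$ and in a common segment with probability at least $\eps^2/(16L_0)$. When they do, $G_y=G_{y+tw_i}$.

Let $\alpha_G$ be the density of $\{y\in U':G_y=G\}$. Summing \eqref{eq:mixing} over these disjoint sets gives
\[
\frac{\eps^2}{16L_0}\le\max_G\alpha_G+\frac1M .
\]
So some $\alpha_G$ is at least $\eps^2/(32L_0)$, and $f=G$ on the corresponding set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\gamma=(\eta/2)^{O(1)}$ be the density given by Lemma~\ref{le:weak} for $\eps=\eta/4$, and put $D=2md$. Let $G_1,\dots,G_r$ be all the polynomials of total degree at most $D$ that agree with $f$ on a set of density at least $\gamma$. Call these sets $A_i$ and their densities $\alpha_i$, and let $\Sigma=\sum\alpha_i$. Two of the sets meet in density at most $D/p\le\gamma^2/2$. So Cauchy--Schwarz gives
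\[
\Sigma^2\le\Sigma+r^2\gamma^2/2\le\Sigma+\Sigma^2/2 ,
\]
whence $\Sigma\le2$ and $r\le2/\gamma$.

By Lemma~\ref{le:weak}, the probability that the test accepts at a point outside $\bigcup A_i$ is less than $\eta/4$. The probability that, for some $i$, it accepts at a point of $A_i$ although $g_\ell\ne G_i|_\ell$ is at most $rD/p$.

Suppose now that $G=G_i$ has total degree $\Delta>(1+\eta)d$. We bound the probability that $G|_\ell$ has degree at most $d$. If $v$ is such that the polynomial $G(X+tv)$ has degree greater than $d$ in $t$, this probability, conditional on $v$, is at most $D/p$. Otherwise, let $G^*$ be the leading form of $G$. Then $G^*(X+tv)$ also has degree at most $d$ in $t$, so by homogeneity $G^*$ vanishes at $v$ to order at least $\Delta-d$. By the Schwartz--Zippel lemma with multiplicities \cite{DKSS}, the orders of vanishing of a nonzero polynomial of degree $\Delta$ at the points of $S$ sum to at most $\Delta h^{m-1}$. So the proportion of such $v$ is at most $\Delta/((\Delta-d)h)\le2/(\eta h)$.

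Take as our list the $G_i$ of degree at most $(1+\eta)d$. The probability that the test accepts and $g_\ell$ is not the restriction of a listed polynomial is at most
\[
\frac\eta4+\frac2\gamma\Big(\frac{2D}p+\frac2{\eta h}\Big)\le\frac\eta2 .
\]
This proves the first assertion.

For the second, we may assume that $\eps>\eta$, so the list is nonempty. Let $\alpha$ be the largest $\alpha_i$ on the list. If $g_\ell=G_i|_\ell$, then the conditional probability of acceptance on $\ell$ is $|A_i\cap\ell|/p$. By \eqref{eq:mixing}, with the maximum taken over the list,
\[
\mathbb{E}_\ell\max_i\frac{|A_i\cap\ell|}{p}\le\alpha+\Big(\sum_i\frac{\alpha_i}{h}\Big)^{1/2}\le\alpha+\sqrt{2/h}\le\alpha+\frac\eta2 .
\]
Therefore $\eps\le\alpha+\eta$.
\end{proof}

\end{document}
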